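\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\VMO}{VMO}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title{A short proof of Morse's index formula in VMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canevari, Segatti and Veneroni extended Morse's index formula to vector fields of Vanishing Mean Oscillation on a compact manifold with boundary. We give a short proof of their theorem, including the fact that the two indices in it are well-defined. The proof consists of one oscillation estimate and one application of the Poincar\'e-Hopf theorem, both carried out with the help of an outer collar of the boundary. The classical Morse formula is not assumed.
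\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A thin layer of nematic liquid crystal on a surface is usually described by a unit tangent field of finite Dirichlet energy (see, e.g., \cite{SSV}). Such a field may be discontinuous, but it lies in Sarason's space $\VMO$ \cite{Sarason}, and Brezis and Nirenberg \cite{BN1,BN2} showed that this is enough regularity for degree theory. One therefore expects it to obey the same topological constraints as a continuous field.

On a compact manifold $N$ with boundary, the relevant constraint is Morse's formula \cite{Morse} (see also \cite{Pugh,Gottlieb}). For a continuous tangent field $v$ with no zero on $\partial N$, it reads
\begin{equation} \label{eq:morse}
 \ind(v, \, N) + \ind_-(v, \, \partial N) = \chi(N).
\end{equation}
The first term is a signed count of the zeros of $v$. The second is a signed count of the zeros of the component of $v$ tangent to $\partial N$, in the region where $v$ points into $N$. The right-hand side is the Euler characteristic.

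\begin{question*}
Does \eqref{eq:morse} have a meaning, and does it remain true, when the field and its boundary values are only in $\VMO$?
\end{question*}

Canevari, Segatti and Veneroni \cite{CSV} defined both indices through local averages (see Definition~\ref{def:index}) and gave a positive answer. The purpose of this paper is to give a simpler proof of their result.

\begin{theor} \label{th:main}
Let $N\subset\R^d$ be a smooth, compact $n$-manifold with boundary. Suppose that $g\in\VMO(\partial N, \, \R^d)$ satisfies, for some $c_1>0$,
\begin{equation} \label{hp g}
 g(y)\in T_yN \quad\textrm{and}\quad \abs{g(y)}\geq c_1 \qquad \textrm{for a.e. } y\in\partial N.
\end{equation}
Let $v\in\VMO(N, \, \R^d)$ be a.e.\ tangent to $N$ and have trace $g$. Then $\ind(v, \, N)$ and $\ind_-(v, \, \partial N)$ are well-defined, and \eqref{eq:morse} holds.
\end{theor}

This contains \cite[Theorem~1.4]{CSV}, where $N$ is also assumed connected and orientable, and $g$ bounded. That the last assumption can be dropped was observed by Van Schaftingen \cite[Remark~3.8]{CSV}.

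The only earlier proof we know of is the original one. Its analytic part consists of four lemmas on the projected averages $u_\varepsilon$ and $g_\varepsilon$ of the field and of its trace \cite[Lemmas~3.1--3.3 and~3.5]{CSV}. They use the embedding of $\BMO$ in $L^p$, a compactness argument, a flattening of the boundary with a slicing of balls, and a homotopy in $\varepsilon$. Its topological part starts from Morse's formula for fields with finitely many zeros, and adds a stability estimate for $\ind_-$ and a simultaneous transverse approximation on $N$ and on $\partial N$ \cite[Propositions~2.3 and~2.4]{CSV}.

We replace all of this with two statements.
\begin{itemize}
 \item[(a)] If $\varepsilon$ and $\delta$ are small and comparable, then $u_\varepsilon\cdot g_\delta>0$ on $\partial N$ (Lemma~\ref{lemma:acute}).
 \item[(b)] If $w$ and $h$ are continuous and $w\cdot h>0$ on $\partial N$, then $\ind(w, \, N)+\ind_-(h, \, \partial N)=\chi(N)$ (Proposition~\ref{prop:two fields}).
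\end{itemize}
For (a), we compare $u_\varepsilon$ with the \emph{values} of $g$ rather than with its averages. A single estimate then shows both that $u_\varepsilon$ is far from zero and that it is close to $g_\delta$. For (b), we count the zeros of an explicit field on a collar. Since the two indices are computed at two independent scales, the resulting identity forces each of them to be constant, and no stability theory for $\ind_-$ is needed.

Several ingredients are borrowed. The averaging method and the notion of trace are those of \cite{BN1,BN2}. The fact that a fixed proportion of a ball centred on $\partial N$ lies outside $N$ is already exploited in \cite[Lemma~3.2]{CSV}. Reducing Morse's formula to the Poincar\'e-Hopf theorem by means of a collar is a classical idea: see \cite{Jubin,KY,Yang}, where it is combined with doubling, for fields with isolated zeros, and \cite{BG} for fixed point indices. Our contribution is the direct estimate behind (a) and the two-scale argument that joins it to (b).

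Section~\ref{sec:prelim} contains the definitions and the textbook facts that we use, together with the statement of (b). In Section~\ref{sec:VMO index} we prove (a) and Theorem~\ref{th:main}. Appendix~\ref{app:cont} deals with continuous fields and contains the proof of (b). No result of \cite{CSV} is used.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
 \item As in \cite{CSV}, $N$ is regarded as a domain in a smooth, compact $n$-manifold $X\subset\R^d$ without boundary, such as its double.
 \item $P_x$ is the orthogonal projection of $\R^d$ onto $T_xX$, and $\nu(y)\in T_yX$ is the outward unit normal to $\partial N$ at $y$.
 \item $B^X_r(x)$ and $B^{\partial N}_r(x)$ are geodesic balls. The Riemannian measures on $X$ and $\partial N$ are written $\d\sigma$ and $\d y$.
 \item $C$ stands for positive constants that depend only on $N$ and $X$.
\end{itemize}

\section{Preliminary material}
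\label{sec:prelim}

\subsection{VMO functions and their traces}

An integrable map $u\colon X\to\R^d$ belongs to $\VMO(X)$ if and only if
\begin{equation} \label{omega}
 \omega(r) := \sup_{x\in X} \fint_{B^X_r(x)}\fint_{B^X_r(x)} \abs{u(z')-u(z)} \,\d\sigma(z)\,\d\sigma(z') \longrightarrow 0 \qquad \textrm{as } r\to0
\end{equation}
(see \cite[Lemma~3]{BN1}; the double average lies between the usual mean oscillation and twice that quantity). The reader may take \eqref{omega} as the definition, since we need nothing else about $\VMO$.

Let $\pi$ be the nearest-point projection onto $\partial N$, and let $t$ be the signed distance from $\partial N$ in $X$, positive outside $N$. For small $\rho>0$, the map $(\pi, \, t)$ is a diffeomorphism of a neighbourhood of $\partial N$ in $X$ onto
\[
 \partial N\times[-\rho, \, \rho].
\]
We identify the two sets and denote their points by $(y, \, t)$. In this collar, $N$ corresponds to $t\leq0$, and $\partial_t=\nu$ at $t=0$.

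Following \cite{BN2,CSV}, a map $v$ on $N$ \emph{has trace} $g$ if the map
\begin{equation} \label{u}
 u := \begin{cases} v & \textrm{on } N, \\ \theta\,(g\circ\pi) & \textrm{on } X\setminus N \end{cases}
\end{equation}
belongs to $\VMO(X)$. Here $\theta$ is a cut-off function supported in a tubular neighbourhood of $\partial N$ and equal to $1$ near $\partial N$. After reducing $\rho$, we thus have
\begin{equation} \label{outer}
 u(y, \, t)=g(y) \qquad \textrm{for } 0<t\leq\rho.
\end{equation}

\subsection{The two indices of a continuous field}
\label{subsec:index}

Let $M\subset\R^d$ be a smooth, compact manifold without boundary; for us, $M=X$ or $M=\partial N$. At a zero $x$ of a smooth tangent field $w$, the differential $\d w_x$ maps $T_xM$ into itself. The field is \emph{transverse} if $\det\d w_x\neq0$ at all its zeros. (When $\dim M=0$, this determinant is $1$.) Every continuous tangent field is a uniform limit of transverse ones.

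Let $\Omega\subset M$ be open, and let $w$ be a continuous tangent field on $\overline\Omega$ with no zero on $\partial\Omega$. Its index $\ind(w, \, \Omega)$ is an integer with the following standard properties.
\begin{itemize}
 \item[(I1)] If $w$ is smooth and transverse in $\Omega$, then
 \[
  \ind(w, \, \Omega)=\sum_{x\in\Omega,\ w(x)=0}\sign\det\d w_x.
 \]
 \item[(I2)] If $w'$ is another such field and $w\cdot w'>0$ on $\partial\Omega$, then $\ind(w, \, \Omega)=\ind(w', \, \Omega)$.
 \item[(I3)] If two disjoint open sets $\Omega_1, \, \Omega_2\subset\Omega$ together contain all the zeros of $w$, then $\ind(w, \, \Omega)=\ind(w, \, \Omega_1)+\ind(w, \, \Omega_2)$.
\end{itemize}
Remark~\ref{remark:degree} recalls why these facts hold. By (I1) and (I2), the index is the signed number of zeros of any close transverse approximation, which is the definition adopted in \cite{CSV}. We write $\ind(w, \, N)$ for the index on the interior of $N$.

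We shall use the Poincar\'e-Hopf theorem \cite[\S6]{Milnor}.
\begin{itemize}
 \item[(PH)] If $N'\subset X$ is a compact $n$-manifold with smooth boundary and $W$ is a continuous tangent field on $N'$ which points strictly outward along $\partial N'$, then $\ind(W, \, N')=\chi(N')$.
\end{itemize}
It is usually stated for smooth fields with isolated zeros. The form above follows because a close transverse approximation of $W$ still points outward.

Now let $h\colon\partial N\to\R^d$ be continuous and nowhere zero, with $h(y)\in T_yN$. Decompose it as
\begin{equation} \label{split}
 h=\tau+a\nu, \qquad \tau(y)\in T_y\partial N, \quad a(y)\in\R,
\end{equation}
and set $\partial_-N:=\{y\in\partial N\colon a(y)<0\}$. On the boundary of this open subset of $\partial N$ we have $a=0$, so $\tau=h\neq0$. The \emph{inward boundary index} of $h$ is
\[
 \ind_-(h, \, \partial N):=\ind(\tau, \, \partial_-N).
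\]
The next statement is Morse's formula, in a form that allows a different field in each term. Its proof is in Appendix~\ref{app:cont}.

\begin{prop} \label{prop:two fields}
Let $w\colon N\to\R^d$ and $h\colon\partial N\to\R^d$ be continuous and tangent to $N$. If $w\cdot h>0$ on $\partial N$, then
\[
 \ind(w, \, N)+\ind_-(h, \, \partial N)=\chi(N).
\]
\end{prop}

\section{The index formula in the VMO setting}
\label{sec:VMO index}

Let $v$ and $g$ be as in Theorem~\ref{th:main}, and let $u\in\VMO(X)$ be given by \eqref{u}. For small $\varepsilon>0$, set
\[
 u_\varepsilon(x):=P_x\fint_{B^X_\varepsilon(x)}u\,\d\sigma \quad (x\in X), \qquad
 g_\varepsilon(x):=P_x\fint_{B^{\partial N}_\varepsilon(x)}g(y)\,\d y \quad (x\in\partial N).
\]
Both fields are tangent to $X$. They are continuous in $x$ by dominated convergence, since small geodesic spheres have measure zero.

\begin{defn}[{\cite[Definition~3.1]{CSV}}] \label{def:index}
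The two indices of $v$ are
\[
 \ind(v, \, N):=\ind(u_\varepsilon, \, N), \qquad \ind_-(v, \, \partial N):=\ind_-(g_\varepsilon, \, \partial N),
\]
for any sufficiently small $\varepsilon>0$.
\end{defn}

We must show that the right-hand sides exist, do not depend on $\varepsilon$, and add up to $\chi(N)$. One lemma serves for all three claims.

\begin{lemma} \label{lemma:acute}
There exists $\varepsilon_0>0$ such that $u_\varepsilon\cdot g_\delta>0$ on $\partial N$ whenever
\begin{equation} \label{scales}
 \varepsilon, \, \delta\in(0, \, \varepsilon_0) \qquad\textrm{and}\qquad \delta/2\leq\varepsilon\leq2\delta.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\partial N$ and put
\[
 r:=\max\{\varepsilon, \, \delta\}, \qquad B:=B^X_\varepsilon(x), \qquad D:=B^{\partial N}_\delta(x).
\]
All the smallness conditions imposed on $r$ below, starting with $r<\rho$, are independent of $x$.

The ball $B$ and the outer cylinder $D\times(0, \, r)$ are both contained in $B^X_{Kr}(x)$, where $K:=1+\max\abs{\partial_t}$. For small $r$, each of these three sets has measure between $r^n/C$ and $Cr^n$, because $\varepsilon, \, \delta\geq r/2$ and $\d\sigma$ is comparable to $\d y\,\d t$ on the collar. Hence, by \eqref{outer},
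\[
 \fint_D\fint_B\abs{g(y)-u(z)}\d\sigma(z)\,\d y
 =\fint_{D\times(0,r)}\fint_B\abs{u(y,t)-u(z)}\d\sigma(z)\,\d y\,\d t
 \leq C\omega(Kr).
\]
By \eqref{omega}, this is less than $c_1/4$ for small $r$. Moving the average over $B$ inside the norm and applying the contraction $P_x$, we obtain
\begin{equation} \label{key}
 \fint_D\abs{P_x\,g(y)-u_\varepsilon(x)}\d y<\frac{c_1}{4}.
\end{equation}
On the other hand, $y\mapsto P_y$ is Lipschitz and $g(y)=P_y\,g(y)$ by \eqref{hp g}. So, for small $r$ and a.e.\ $y\in D$,
\begin{equation} \label{lower}
 \abs{P_x\,g(y)}\geq\abs{g(y)}-\abs{(P_y-P_x)g(y)}\geq(1-Cr)\abs{g(y)}\geq\frac{c_1}{2}.
\end{equation}
The average of $P_x\,g$ over $D$ is $g_\delta(x)$, so \eqref{key} gives $\abs{g_\delta(x)-u_\varepsilon(x)}<c_1/4$. Together, \eqref{key} and \eqref{lower} give $\abs{u_\varepsilon(x)}>c_1/4$. Therefore
\[
 u_\varepsilon(x)\cdot g_\delta(x)\geq\abs{u_\varepsilon(x)}\bigl(\abs{u_\varepsilon(x)}-\abs{g_\delta(x)-u_\varepsilon(x)}\bigr)>0. \qedhere
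\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lemma:acute} with $\delta=\varepsilon$, neither $u_\varepsilon$ nor $g_\varepsilon$ vanishes on $\partial N$ when $0<\varepsilon<\varepsilon_0$, so their indices exist. By the same lemma and Proposition~\ref{prop:two fields},
\begin{equation} \label{two scales}
 \ind(u_\varepsilon, \, N)+\ind_-(g_\delta, \, \partial N)=\chi(N)
\end{equation}
for all $\varepsilon, \, \delta$ as in \eqref{scales}. Fixing $\delta$ and letting $\varepsilon$ vary near it, we see that $\varepsilon\mapsto\ind(u_\varepsilon, \, N)$ is locally constant, hence constant, on $(0, \, \varepsilon_0)$. Taking $\delta=\varepsilon$, we see that $\ind_-(g_\varepsilon, \, \partial N)$ is constant as well. Thus Definition~\ref{def:index} makes sense, and \eqref{two scales} is the formula \eqref{eq:morse}.
\end{proof}

\appendix

\section{The index formula for continuous fields}
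\label{app:cont}

We deduce Proposition~\ref{prop:two fields} from (PH). The idea is to extend the boundary field over the outer collar while increasing its normal component at a constant rate. This creates one zero above each point where the field is directed along the inner normal.

\begin{proof}[Proof of Proposition~\ref{prop:two fields}]
Write $h=\tau+a\nu$ as in \eqref{split}. Choose a transverse field $\xi$ on $\partial N$ and a smooth function $b$ on $\partial N$, uniformly so close to $\tau$ and $a$ that $k:=\xi+b\nu$ satisfies
\[
 k\cdot h>0 \qquad\textrm{and}\qquad k\cdot w>0 \qquad \textrm{on } \partial N.
\]
This is possible because $\partial N$ is compact and both inequalities hold with $h$ in place of $k$.

The first inequality reads $\xi\cdot\tau+ab>0$. It shows that $\xi\cdot\tau>0$ on the boundary of $\partial_-N$, where $a=0$. It also shows that $a$ and $b$ have the same nonzero sign at each zero of $\xi$. So (I2) and (I1) yield
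\begin{equation} \label{count}
 \ind_-(h, \, \partial N)=\ind(\xi, \, \partial_-N)=\sum_{\xi(y)=0,\ b(y)<0}\sign\det\d\xi_y.
\end{equation}

Let $N':=N\cup(\partial N\times[0, \, \rho])$. It deformation retracts onto $N$, so $\chi(N')=\chi(N)$. Fix $\Lambda>\max\abs{b}/\rho$ and define
\[
 W(y, \, t):=\xi(y)+\bigl(b(y)+\Lambda t\bigr)\partial_t \qquad \textrm{for } 0\leq t\leq\rho,
\]
using the product structure of the collar. Then $W=k$ on $\partial N$, and $W$ points strictly outward along $\partial N'=\{t=\rho\}$. Extend $W$ to a continuous tangent field on $N'$. For instance, multiply the same expression by $1+t/\rho$ for $-\rho\leq t\leq0$, and set $W=0$ on the rest of $N$. Since $k\cdot w>0$, property (I2) gives
\[
 \ind(W, \, N)=\ind(w, \, N).
\]

The zeros of $W$ in $\partial N\times(0, \, \rho)$ are exactly the points $(y, \, -b(y)/\Lambda)$ with $\xi(y)=0$ and $b(y)<0$. At such a point,
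\[
 \det\d W=\det\begin{pmatrix}\d\xi_y & 0\\ \d b_y & \Lambda\end{pmatrix}=\Lambda\det\d\xi_y.
\]
By (I1) and \eqref{count}, the index of $W$ on $\partial N\times(0, \, \rho)$ is therefore $\ind_-(h, \, \partial N)$. Finally, by (PH) and (I3),
\begin{align*}
 \chi(N)=\ind(W, \, N')&=\ind(W, \, N)+\ind\bigl(W, \, \partial N\times(0, \, \rho)\bigr)\\
 &=\ind(w, \, N)+\ind_-(h, \, \partial N). \qedhere
\end{align*}
\end{proof}

\begin{remark} \label{remark:degree}
For completeness, we recall the standard justification of (I1)--(I3), by the construction of \cite[\S6]{Milnor} (also described in \cite[Remark~A.4]{CSV}). Let $p\colon T\to M$ be the nearest-point projection on a thin open tube $T\subset\R^d$ around $M$, and put
\[
 \widehat w(z):=w(p(z))+\bigl(z-p(z)\bigr).
\]
The two summands are orthogonal, so $\widehat w$ and $w$ have the same zeros. One may then define $\ind(w, \, \Omega)$ as the Brouwer degree $\deg(\widehat w, \, p^{-1}(\Omega), \, 0)$, for which see \cite{Lloyd}. No orientation of $M$ is involved. At a zero $x$ of a smooth field, $\d\widehat w_x=\d w_x\oplus\Id$ on $T_xM\oplus(T_xM)^\perp$, which gives (I1). Property (I2) is the invariance of the degree under the homotopy induced by $(1-s)w+sw'$, which has no zero on $\partial\Omega$. Property (I3) is the additivity of the degree.

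As for the density of transverse fields, approximate $w$ uniformly by a smooth map $f\colon M\to\R^d$. By the parametric transversality theorem \cite[Chapter~2, \S3]{GP}, the tangential part of $f+e$ is a transverse field for almost every $e\in\R^d$, and it suffices to take $e$ small.
\end{remark}

\end{document}
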